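\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}

\title[The dimension of the decomposition strata]{A short proof of the dimension estimates for decomposition strata of stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weissmann stratified the moduli space of stable vector bundles on a curve
according to how the bundles decompose on \'etale Galois covers, and
estimated the dimension of the strata. We give a short proof of these
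estimates in every characteristic $p\geq 0$, based on Riemann--Roch and
Krull's height theorem.

We also settle the cases in which only an upper bound was given for the
prime to $p$ strata: these strata are empty.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g_C\geq 2$ over an
algebraically closed field of characteristic $p\geq 0$, and let
$\pi:D\to C$ be an \'etale Galois cover. The pullback to $D$ of a stable
bundle is a direct sum of stable bundles of one common rank $m$. The
stable bundles of rank $r$ and degree $d$ with a given value of $m$ form
the \emph{decomposition stratum} $Z^{s,r,d}(m,\pi)$, introduced by
Weissmann in \cite{strat}. This paper gives a simpler proof of the
dimension estimates found there. The first is \cite[Theorem 1]{strat}, to
which we add a sufficient condition for equality.

\begin{thmx}[Theorems \ref{thm-upper} and \ref{thm-lower}]
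\label{thmx-cover}
Let $\pi:D\to C$ be an \'etale Galois cover of any degree. For $r\geq 1$,
$d\in\mathbb{Z}$ and $m\mid r$,
\[
    \dim Z^{s,r,d}(m,\pi)\leq rm(g_C-1)+1.
\]
Equality holds if the Galois group has a subgroup of index $r/m$.
\end{thmx}

The difficulty is that a stable bundle on $D$ whose isomorphism class is
fixed by a subgroup $H$ of the Galois group need not descend to $D/H$. In
\cite{strat} such a bundle is made to descend after a twist by a line
bundle, using \cite[Lemma 4.3]{fun}. The twists and the descended bundles
are then parametrized, and the count is carried back to $C$ by a
finiteness theorem for pullback.

We do not descend the bundles. In a family $W_t$ of them the obstruction
to descent is constant, so it cancels in $\mathcal{H}om(W_{t_0},W_t)$.
This bundle therefore lives on $D/H$, and near $t_0$ it has a section
only for $t=t_0$. Riemann--Roch counts the equations for having a
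section, and their number bounds the dimension of the family.

Taking for each bundle the least $m$ over all Galois covers of degree
prime to $p$ gives the \emph{prime to $p$ decomposition strata}
$Z^{s,r,d}(m)$.

\begin{thmx}[Theorem \ref{thm-exact}]
\label{thmx-exact}
Let $r\geq 1$, $d\in\mathbb{Z}$ and $m\mid r$.
\begin{itemize}
    \item If $p\nmid\frac{r}{m}$, then $\dim Z^{s,r,d}(m)=rm(g_C-1)+1$.
    \item If $p\mid\frac{r}{m}$, then $Z^{s,r,d}(m)$ is empty.
\end{itemize}
\end{thmx}

This contains \cite[Theorem 2]{strat}, which in the second case gives the
upper bound $(\frac{r}{m})'m^2(g_C-1)+1$, with $(\frac{r}{m})'$ the prime
to $p$ part of $\frac{r}{m}$. The proof there uses the finiteness of
pushforward on moduli spaces and both main theorems of \cite{fun}. One of
these provides bundles that stay stable on all prime to $p$ Galois
covers. The other provides a cover detecting this property, by way of the
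theorems of Tsen and Jordan; this cover is then iterated to compute the
strata. The extension to Higgs bundles by Patel and Weissmann \cite{pw}
also proceeds by iteration. We use none of these results except Jordan's
theorem. The lower bound follows from the upper bounds on intermediate
covers. The Galois action on $\End(\pi^{\ast}V)$ gives the required cover
in one step, and a trace on this algebra gives the emptiness.

The application \cite[Theorem 3]{strat} follows, with the same
improvement when $p\mid r$.

\begin{thmx}[Theorem \ref{thm-closure}]
Let $Z^{s,r}\subseteq M^{s,r,0}_C$ and $Z^{ss,r}\subseteq M^{ss,r,0}_C$
be the closures of the sets of prime to $p$ trivializable bundles.
\begin{itemize}
    \item $Z^{s,r}\subseteq Z^{s,r,0}(1)$. Both are empty if $p\mid r$,
    and both have dimension $r(g_C-1)+1$ otherwise.
    \item $\dim Z^{ss,r}=rg_C$.
\end{itemize}
\end{thmx}

Several ideas below are borrowed. Lemma \ref{lem-clifford} is the key
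observation of \cite[\S3]{fun}, an analogue of Clifford's theorem
\cite{clifford}. The appeal to Jordan's theorem also comes from
\cite{fun}. The use of direct images for the lower bound, and the
deduction of the application, follow \cite{strat}. Normalizing a cocycle
to roots of unity goes back to Schur \cite{schur}, and counting the
equations for the existence of a section is the basic estimate of
Brill--Noether theory \cite[Chapter IV]{acgh}. Over $\mathbb{C}$, fixed
loci of finite groups in moduli spaces of bundles are described by means
of cocycles in \cite{schaffhauser,bbg}.

The upper bound is proved in Section \ref{sec-upper} and the lower bound
in Section \ref{sec-lower}. Section \ref{sec-prime} treats the prime to
$p$ strata, and Section \ref{sec-closure} the application.

\subsection*{Notation}
The ground field $k$ is algebraically closed of characteristic $p\geq0$.
For $p=0$ every positive integer counts as prime to $p$. Varieties are
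integral, and points are closed points. Curves are smooth, projective,
connected and of genus at least $2$. A \emph{cover} is a finite \'etale
morphism of curves. Thus $g_D-1=n(g_C-1)$ for a cover $D\to C$ of degree
$n$. A Galois cover is \emph{prime to $p$} if its degree is. Any finitely
many such covers of $C$ are dominated by a single one.

Semistable bundles of a fixed slope form an abelian category of finite
length, whose simple objects are the stable bundles. We write
$M^{ss,r,d}_C$ for the projective moduli space of semistable bundles of
rank $r$ and degree $d$, and $M^{s,r,d}_C$ for the open stable locus. The
latter is a smooth variety of dimension $r^2(g_C-1)+1$ and has a
universal bundle \'etale locally, see \cite{seshadri} and
\cite[\S6]{maruyama}. For $d\notin\mathbb{Z}$ it is understood to be
empty. The dimension of a constructible set is that of its closure. It
does not change on taking the image under a morphism with finite fibres.

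\section{Decomposing on a Galois cover}
\label{sec-upper}

Throughout this section and the next, $\pi:D\to C$ is a Galois cover with
group $G$, whose order may be divisible by $p$. We relate a stable bundle
on $C$ to the summands of its pullback, and then bound the number of
moduli of these summands.

\begin{lemma}
\label{lem-clifford}
Let $V$ be a stable bundle on $C$. Then
$\pi^{\ast}V\cong\bigoplus_{i=1}^{n}W_i^{\oplus e}$, where the $W_i$ are
pairwise non-isomorphic stable bundles whose classes form one $G$-orbit.
\end{lemma}

\begin{proof}
Among the subbundles of $\pi^{\ast}V$ of maximal slope, choose a stable
one $W$. The sum of its $G$-translates in $\pi^{\ast}V$ is a quotient of
$\bigoplus_{\sigma\in G}\sigma^{\ast}W$, so it has slope at least
$\mu(W)\geq\mu(\pi^{\ast}V)$. This sum descends to a subsheaf of $V$,
which equals $V$ by stability. Hence $\pi^{\ast}V$ is semistable of slope
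$\mu(W)$. As a quotient of $\bigoplus_{\sigma}\sigma^{\ast}W$, it is a
direct sum of conjugates of $W$. They all occur equally often, because
$\sigma^{\ast}\pi^{\ast}V\cong\pi^{\ast}V$.
\end{proof}

\begin{definition}[{\cite[Definition 2.3]{strat}}]
The rank $m$ of the $W_i$ is the \emph{type} of $V$ with respect to
$\pi$, and $(n,e)$ is its \emph{refined type}. Thus $mne$ is the rank of
$V$. The bundles in $M^{s,r,d}_C$ of type $m$ form the set
$Z^{s,r,d}(m,\pi)$, and those of refined type $(n,e)$ form the set
$Z^{s,r,d}(n,e,\pi)$.
\end{definition}

\begin{lemma}
\label{lem-incidence}
Let $m\mid r$ and $\delta=md\,|G|/r$. The set
\[
    I=\{(V,W)\in M^{s,r,d}_C\times M^{s,m,\delta}_D\mid
    W\text{ is a direct summand of }\pi^{\ast}V\}
\]
is closed, and both of its projections have finite fibres. In particular,
$\mathrm{pr}_1(I)=Z^{s,r,d}(m,\pi)$ and $\mathrm{pr}_2(I)$ are
constructible of the same dimension.
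\end{lemma}

\begin{proof}
By Lemma \ref{lem-clifford}, a pair lies in $I$ if and only if
$\Hom(\pi^{\ast}V,W)=\Hom(V,\pi_{\ast}W)$ is non-zero. This is a closed
condition by semicontinuity. Given $V$, the bundle $W$ is one of the
$W_i$. Given $W$, the bundle $\pi_{\ast}W$ is semistable of slope $d/r$,
since its pullback is $\bigoplus_{\sigma\in G}\sigma^{\ast}W$. So $V$ is
one of its Jordan--H\"older factors.
\end{proof}

\subsection{Upper bounds}

The following lemma is the main step.

\begin{lemma}
\label{lem-fixed}
Let $H\subseteq G$ be a subgroup of index $n$. For all $m$ and $\delta$,
the fixed locus of $H$ in $M^{s,m,\delta}_D$ has dimension at most
$N=nm^2(g_C-1)+1$.
\end{lemma}

\begin{proof}
Let $F$ be an irreducible component of the fixed locus. Choose an affine
variety $T$ and a bundle $\mathcal{W}=(W_t)_{t\in T}$ on $D\times T$
inducing a quasi-finite dominant morphism $T\to F$. We must show that
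$\dim T\leq N$. We are free to shrink $T$, or to replace it by a variety
finite and surjective over it.

For $\sigma\in H$, each space $\Hom(W_t,\sigma^{\ast}W_t)$ is spanned by
an isomorphism. By Grauert's theorem
$\End(\mathcal{W})=\mathcal{O}(T)$, and after shrinking $T$ each
$\sigma\times\mathrm{id}_T$ lifts to an automorphism $\varphi_\sigma$ of
the bundle $\mathcal{W}$. Then
\[
    \varphi_\sigma\varphi_\tau=c_{\sigma,\tau}\,\varphi_{\sigma\tau}
    \qquad\text{with } c_{\sigma,\tau}\in\mathcal{O}(T)^{\times}.
\]
We can make the $c_{\sigma,\tau}$ constant. Indeed, for an $H$-orbit
$\Omega\subset D$, the $\varphi_\sigma$ act linearly on the bundle
$\bigoplus_{x\in\Omega}\mathcal{W}|_{\{x\}\times T}$ of rank $l=m|H|$ on
$T$. Adjoin $l$-th roots of their determinants to $\mathcal{O}(T)$,
inside an algebraic closure of $k(T)$, and rescale so that these
determinants are $1$. Now $c_{\sigma,\tau}^{\,l}=1$ in the domain
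$\mathcal{O}(T)$, so $c_{\sigma,\tau}\in k^{\times}$.

Fix $t_0\in T$. The constants cancel in
$u\mapsto\varphi_\sigma\circ u\circ\varphi_{\sigma,t_0}^{-1}$, so this
rule is an action of $H$ on the bundle
$\mathcal{H}om(\mathrm{pr}_D^{\ast}W_{t_0},\mathcal{W})$. This bundle
therefore descends to a family $(A_t)_{t\in T}$ of bundles of rank $m^2$
and degree $0$ on $D/H$, and
\[
    H^0(A_t)=\Hom(W_{t_0},W_t)^H.
\]
For $t=t_0$ this space is spanned by the identity. For all other $t$ near
$t_0$ it vanishes, since $W_t\not\cong W_{t_0}$. Riemann--Roch gives
$h^1(A_{t_0})=1+m^2(g_{D/H}-1)=N$.

Near $t_0$, the spaces $H^0(A_t)$ and $H^1(A_t)$ are the kernel and
cokernel at $t$ of a matrix of regular functions \cite[\S5]{mumford}.
After splitting off a largest square block that is invertible at $t_0$,
this matrix is a map $\mathcal{O}_T\to\mathcal{O}_T^{\oplus N}$. Its $N$
entries vanish simultaneously exactly where $H^0(A_t)\neq0$, so $t_0$ is
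an isolated common zero. By Krull's height theorem, $\dim T\leq N$.
\end{proof}

\begin{remark}
If $p\nmid|H|$, which is the only case needed for Theorem
\ref{thmx-exact}, the family can be dispensed with. For a fixed point
$W$, the bundle $\mathcal{E}nd(W)$ descends to a bundle $A$ on $D/H$,
because scalars act trivially by conjugation. The tangent space of the
fixed locus at $W$ lies in $H^1(D,\mathcal{E}nd(W))^H=H^1(D/H,A)$, which
has dimension $N$ by Riemann--Roch.
\end{remark}

We obtain the upper bound, also in the refined form of
\cite[Theorem 2.6]{strat}.

\begin{theorem}
\label{thm-upper}
Let $r=mne$ and $d\in\mathbb{Z}$. Then
\begin{enumerate}[(i)]
    \item $\dim Z^{s,r,d}(n,e,\pi)\leq nm^2(g_C-1)+1$,
    \item $\dim Z^{s,r,d}(m,\pi)\leq rm(g_C-1)+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Let $S\subseteq M^{s,m,\delta}_D$ be the constructible set of points
whose stabilizer in $G$ has index $n$. In terms of the projections of $I$
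we have $Z^{s,r,d}(n,e,\pi)=\mathrm{pr}_1(\mathrm{pr}_2^{-1}(S))$. By
Lemma \ref{lem-incidence} its dimension is at most $\dim S$, and Lemma
\ref{lem-fixed} bounds $\dim S$ as claimed.

(ii): This follows from (i), since $n\leq r/m$.
\end{proof}

\section{Direct images attain the bound}
\label{sec-lower}

The upper bounds force a general bundle on an intermediate cover to have
a stable direct image of the expected type. This completes the proof of
Theorem \ref{thmx-cover}.

\begin{theorem}
\label{thm-lower}
Let $m\mid r$ and $d\in\mathbb{Z}$. If $G$ has a subgroup $H$ of index
$n=r/m$, then $\dim Z^{s,r,d}(m,\pi)=rm(g_C-1)+1$.
\end{theorem}

\begin{proof}
Factor $\pi$ as $D\xrightarrow{q}D/H\xrightarrow{f}C$, and put
\[
    N=\dim M^{s,m,d}_{D/H}=nm^2(g_C-1)+1=rm(g_C-1)+1.
\]
By Theorem \ref{thm-upper} for $q$, the bundles $E\in M^{s,m,d}_{D/H}$ of
type less than $m$ form a set of dimension less than $N$. So those with
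$q^{\ast}E$ stable form a set of dimension $N$. By Lemma
\ref{lem-incidence} for $q$, so do their pullbacks $W=q^{\ast}E$. Each
such $W$ is fixed by $H$. By Lemma \ref{lem-fixed}, those with a larger
stabilizer lie in a closed set of dimension less than $N$. Hence the set
$S$ of those with stabilizer exactly $H$ has dimension $N$.

For $W=q^{\ast}E\in S$, base change gives
\[
    \pi^{\ast}f_{\ast}E\cong
    \bigoplus_{\sigma\in H\backslash G}\sigma^{\ast}W,
\]
a sum of $n$ pairwise non-isomorphic stable bundles. Thus $f_{\ast}E$ is
semistable of rank $r$ and degree $d$. Let $V\subseteq f_{\ast}E$ be a
stable subbundle of the same slope. Then $\pi^{\ast}V$ contains one of
the $n$ summands, hence all of them by Lemma \ref{lem-clifford}. So
$f_{\ast}E=V$ is stable and $(f_{\ast}E,W)\in I$. Therefore
$S\subseteq\mathrm{pr}_2(I)$, and Lemma \ref{lem-incidence} gives
$\dim Z^{s,r,d}(m,\pi)\geq N$. The reverse inequality is Theorem
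\ref{thm-upper}.
\end{proof}

\section{The prime to \texorpdfstring{$p$}{p} strata}
\label{sec-prime}

We now let the cover vary. For $V$ and $\pi$ as in Lemma
\ref{lem-clifford}, the Galois group $G$ acts by $k$-algebra
automorphisms on
\[
    B=\End(\pi^{\ast}V)\cong\Mat_e(k)^{n},
    \qquad\text{and}\qquad B^G=\End(V)=k.
\]
Every automorphism of $B$ is an inner automorphism followed by a
permutation of the factors. Both lemmas of this section come from this
action.

\subsection{A split cover in one step}

\begin{definition}
The \emph{prime to $p$ type} of a stable bundle on $C$ is the minimum of
its types with respect to all prime to $p$ Galois covers. The bundles in
$M^{s,r,d}_C$ of prime to $p$ type $m$ form the set $Z^{s,r,d}(m)$. A
prime to $p$ Galois cover is \emph{$r$-split} if it realizes the minimum
for every stable bundle of rank $r$.
\end{definition}

The type cannot increase when the cover is enlarged, so a prime to $p$
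Galois cover dominating an $r$-split one is $r$-split. In
\cite[Definition 4.1 and Lemma 4.2]{strat} the strata are defined through
one particular $r$-split cover, so the two definitions agree.

We recall Jordan's theorem (\cite{jordan}, and \cite{bf} for $p>0$):
there is a constant $J(r)$ such that, for $e\leq r$, every finite
subgroup of $\mathrm{GL}_e(k)$ of order prime to $p$ has an abelian
subgroup of index at most $J(r)$.

\begin{lemma}
\label{lem-split}
For every $r\geq 1$ the curve $C$ has an $r$-split cover.
\end{lemma}

\begin{proof}
The \'etale fundamental group of $C$ is topologically finitely generated
\cite[Expos\'e X]{sga}, so $C$ has finitely many covers of degree at most
$rJ(r)$. Let $\pi_0$ be a prime to $p$ Galois cover dominating all those
whose Galois closure is prime to $p$. Suppose that a stable bundle $V$ of
rank $r$ has type $m$ with respect to some prime to $p$ Galois cover
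$\pi:D\to C$. We show that its type with respect to $\pi_0$ is at most
$m$.

The subgroup $H\subseteq G$ preserving the first factor of $B$ has index
at most $n\leq r$, and acts on this factor through $\mathrm{PGL}_e(k)$.
The preimage in $\mathrm{SL}_e(k)$ of the image of $H$ is finite of order
prime to $p$. It therefore has an abelian subgroup of index at most
$J(r)$. This subgroup is diagonalizable, so it commutes with an
idempotent $\varepsilon\in\Mat_e(k)$ of rank one. Hence the stabilizer
$K\subseteq G$ of $(\varepsilon,0,\dots,0)\in B$ has index at most
$rJ(r)$. This projector descends to $D/K$, where it cuts out a direct
summand of rank $m$ of the pullback of $V$. As $\pi_0$ dominates
$D/K\to C$, the bundle $\pi_0^{\ast}V$ also has a direct summand of rank
$m$.
\end{proof}

\subsection{Exact dimensions}

The next lemma is the analogue of a classical fact: an irreducible
representation over $k$ of a group of order prime to $p$ has dimension
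prime to $p$.

\begin{lemma}
\label{lem-trace}
If a stable bundle $V$ of rank $r$ has type $m$ with respect to a prime
to $p$ Galois cover, then $p\nmid\frac{r}{m}$.
\end{lemma}

\begin{proof}
Let $\mathrm{tr}:B\to k$ be the sum of the traces of the $n$ factors. It
is $G$-invariant. Choose $b\in B$ with $\mathrm{tr}(b)=1$. The element
$\sum_{\sigma\in G}\sigma(b)$ lies in $B^G$, so it is a scalar $\lambda$.
Taking traces gives $|G|=\lambda ne$ in $k$. Hence $ne=r/m$ is non-zero
in $k$.
\end{proof}

\begin{theorem}
\label{thm-exact}
Let $m\mid r$ and $d\in\mathbb{Z}$. Then $Z^{s,r,d}(m)$ is empty if
$p\mid\frac{r}{m}$, and has dimension $rm(g_C-1)+1$ otherwise.
\end{theorem}

\begin{proof}
The first case is Lemma \ref{lem-trace}. In the second case $\Pic^0_C$
has a point of order $r/m$, which defines a cyclic cover of degree $r/m$.
By Lemma \ref{lem-split} there is an $r$-split cover $\pi$ dominating it.
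Then $Z^{s,r,d}(m)=Z^{s,r,d}(m,\pi)$, and Theorem \ref{thm-lower}
applies.
\end{proof}

\section{Prime to \texorpdfstring{$p$}{p} trivializable bundles}
\label{sec-closure}

For completeness we deduce the application, along the lines of
\cite[\S5]{strat}. A bundle is \emph{prime to $p$ trivializable} if it
becomes trivial on a prime to $p$ Galois cover. Let $Z^{s,r}$ and
$Z^{ss,r}$ be the closures of the sets of such bundles in $M^{s,r,0}_C$
and in $M^{ss,r,0}_C$. Recall that the torsion points of order prime to
$p$ are dense in a Jacobian.

\begin{theorem}
\label{thm-closure}
Let $r\geq 1$.
\begin{enumerate}[(i)]
    \item $Z^{s,r}\subseteq Z^{s,r,0}(1)$, and both are empty if $p\mid r$.
    \item If $p\nmid r$, then both have dimension $r(g_C-1)+1$.
    \item $\dim Z^{ss,r}=rg_C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): A prime to $p$ trivializable stable bundle has prime to $p$ type
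$1$. The set $Z^{s,r,0}(1)$ is closed, by Lemma \ref{lem-incidence} for
an $r$-split cover $D\to C$ and the properness of $\Pic^0_D$. It is empty
for $p\mid r$ by Theorem \ref{thm-exact}.

(ii): Let $\pi:D\to C$ be cyclic of degree $r$, and let
$S\subseteq\Pic^0_D$ be the open set of points with trivial stabilizer.
By the proof of Theorem \ref{thm-lower}, $\dim S=r(g_C-1)+1$ and
$\pi_{\ast}L$ is stable for $L\in S$. The morphism
$\pi_{\ast}:S\to M^{s,r,0}_C$ has finite fibres by Lemma
\ref{lem-incidence}. If $L$ has order $l$ prime to $p$, then
$\pi_{\ast}L$ becomes trivial on the maximal abelian cover of $D$ of
exponent $l$, which is a prime to $p$ Galois cover of $C$. Such $L$ are
dense in $S$, so $\pi_{\ast}(S)\subseteq Z^{s,r}$. Now use (i) and
Theorem \ref{thm-exact}.

(iii): By Lemma \ref{lem-clifford}, a Galois cover that trivializes a
bundle also trivializes its Jordan--H\"older factors. So $Z^{ss,r}$ is
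the union, over all partitions $r=r_1+\dots+r_j$, of the images of the
projective schemes $\prod_i\overline{Z^{s,r_i}}$ under direct sum, with
closures taken in $M^{ss,r_i,0}_C$. By (i) and (ii) each image has
dimension at most $r(g_C-1)+j\leq rg_C$. For $j=r$ the source is
$(\Pic^0_C)^r$ and the map has finite fibres, so this bound is attained.
\end{proof}

\end{document}
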